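\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{sectsty}
\allsectionsfont{\centering}
\usepackage{parskip}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cond}[thm]{Condition}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\n}{\mathbf{N}}
\newcommand{\ce}{\mathbf{C}}
\newcommand{\z}{\mathbf{Z}}
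\newcommand{\oo}{\mathbf{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}

\title{\bf A short reduction for the equality case\\ of Alperin's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malle, Navarro and Tiep conjectured that a finite group has as many irreducible $p$-Brauer characters as a Sylow $p$-normaliser only when the Sylow $p$-subgroup is normal. Feng, Mart\'inez and Rossi reduced this conjecture to a condition on quasi-simple groups and proved it for $p=2$. We give shorter proofs of both theorems. Our induction carries only a numerical inequality, and the condition on quasi-simple groups is used once, to construct a bimodule. For $p=2$, no blockwise verification on quasi-simple groups is needed.
\end{abstract}

\section{Introduction}

Fix a prime $p$. For a finite group $G$ with Sylow $p$-subgroup $P$, write $l(G)$ for the number of irreducible $p$-Brauer characters of $G$, and $l(B)$ for the number of those in a block $B$. Alperin \cite{Alp87} observed that his weight conjecture implies $l(B)\geq l(b)$, where $b$ is the Brauer correspondent of $B$, and hence $l(G)\geq l(\n_G(P))$. The second inequality was proved for $p=2$ by Malle, Navarro and Tiep \cite{MNT23}, and for $p>5$ in a preprint of Feng \cite{Fen26}. The paper \cite{MNT23} also predicts when equality occurs.

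\begin{conj}[Malle--Navarro--Tiep]\label{conj}
If $P$ is a Sylow $p$-subgroup of a finite group $G$, then $l(G)=l(\n_G(P))$ holds exactly when $P\unlhd G$.
\end{conj}

Our purpose is to give simpler proofs of the following two theorems of Feng, Mart\'inez and Rossi \cite[Theorems A and B]{FMR25}. Condition \ref{cond}, stated below, is \cite[Conjecture 2.1]{FMR25} for blocks of maximal defect. A group is \emph{involved} in $G$ if it is isomorphic to a quotient of a subgroup of $G$.

\begin{theoA}\label{A}
Let $G$ be a finite group. Suppose that, whenever $S$ is a non-abelian simple group of order divisible by $p$ involved in $G$, the blocks of maximal defect of all covering groups of $S$ satisfy Condition \ref{cond}. Then Conjecture \ref{conj} is true for $G$ and $p$.
\end{theoA}

\begin{theoA}\label{B}
Conjecture \ref{conj} is true for $p=2$.
\end{theoA}

The proof of Theorem \ref{A} in \cite{FMR25} begins by extending Condition \ref{cond} from quasi-simple groups to every pair of finite groups $G\unlhd A$. Automorphisms and block isomorphisms of character triples must then be followed through each step of an induction. This draws on much of \cite{MRR26}, including its results on nilpotent blocks. The equality case is then settled by a second Clifford-theoretic argument, which also uses the reduction theorem of \cite{MNT23}. We replace all of this with two numerical statements, whose combination is Theorem \ref{A}.

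\begin{theoA}\label{C}
Under the hypothesis of Theorem \ref{A}, every block $B$ of $G$ of maximal defect, with Brauer correspondent $b$, satisfies $l(B)\geq l(b)$.
\end{theoA}

\begin{theoA}\label{D}
If $l(B)\geq l(b)$ for every block $B$ of maximal defect of every group involved in $G$, then Conjecture \ref{conj} is true for $G$.
\end{theoA}

In the proof of Theorem \ref{C} we turn the hypothesis on one component of $G$ into a bimodule with a group action. Tensor induction extends this to the product of the conjugate components, and tensoring with the result carries simple modules from a proper subgroup up to $G$. To see that they land in the right block, it is enough to test elements that centralise a Sylow subgroup of this product. Such elements normalise each component, so the test is made one factor at a time. Besides textbook block theory, Theorem \ref{A} uses only the $p$-solvable case of Alperin's bound and the facts on simple groups quoted in Section \ref{sec:simple}.

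In \cite{FMR25}, Theorem \ref{B} is obtained by checking Condition \ref{cond} for all quasi-simple groups at $p=2$. That check refines \cite{MNT23} and invokes the inductive blockwise weight condition for several infinite families. We use the block-free results of \cite{MNT23} as they stand, and add a short count of classes in simple groups. We do not reprove the by-products \cite[Theorems C and D]{FMR25}; the first of them is stronger than our Theorem \ref{C}.

Several ideas are borrowed. The pattern of the induction is that of \cite{NT11,Spa13,MNT23}. The use of bimodules with a diagonal action, and of their wreath products, is due to Marcus \cite{Mar96}, and was related to character triples by Marcus and Minu\c{t}\u{a} \cite{MM21}. From \cite{FMR25} we take the use of blocks of non-maximal defect to get a strict inequality, and the count over a normal $p'$-subgroup in Lemma \ref{lem:min}, which is credited there to Navarro. Finally, the recent preprint \cite{OAI26} announces the blockwise weight conjecture for all finite groups, by a long geometric argument. We do not use it. Granting it, Theorem \ref{D} gives Conjecture \ref{conj} for every prime.

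Section \ref{sec:bound} proves Theorem \ref{C}, and Section \ref{sec:simple} collects what we need about simple groups. Theorems \ref{D} and \ref{A} are proved in Section \ref{sec:normal}, and Theorem \ref{B} in Section \ref{sec:two}.

\section{The lower bound and the proof of Theorem \ref{C}}\label{sec:bound}

Let $k=\overline{\mathbb F}_p$. We regard $\IBr(G)$ as the set of isomorphism classes of simple $kG$-modules, and $P$ always denotes a Sylow $p$-subgroup of $G$. We write ${}^gx=gxg^{-1}$, $\Cl_N(g)$ for the set of $N$-conjugates of $g$, and $\cK^+$ for the sum of a subset $\cK$ of $G$. A block $B$ has idempotent $e_B$ and central character $\lambda_B$. For $H\leq G$, the map $\pr_H:kG\to kH$ deletes the terms outside $H$. Thus $b^G=B$ means that $\lambda_B=\lambda_b\circ\pr_H$ on $\z(kG)$. For a $p$-subgroup $Q$, the Brauer map $\Br_Q=\pr_{\ce_G(Q)}$ is multiplicative on $Q$-fixed elements.

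We use four known facts. The first three are in \cite[Chapters 4 and 9]{Nav98}. The fourth follows from the blockwise weight conjecture for $p$-solvable groups \cite{IN95,Bar97}.

\begin{enumerate}[(F1)]
\item The map $b\mapsto B=b^G$ is a bijection from the blocks of $\n_G(P)$ to the blocks of $G$ of maximal defect. We have $\Br_P(e_B)=e_b$ and $\lambda_B=\lambda_b\circ\Br_P$, and $\Br_P$ kills the other block idempotents. For $\n_G(P)\leq H\leq G$ we put $B_H=b^H$, so that $(B_H)^G=B$.
\item If $B$ has defect group $D$ and $\cK$ is a class of $G$ disjoint from $\ce_G(D)$, then $\lambda_B(\cK^+)=0$.
\item If $B$ covers a block $C$ of $N\unlhd G$, then each defect group of $C$ is $D\cap N$ for some defect group $D$ of $B$.
\item If $G$ is $p$-solvable, then $l(B)\geq l(b)$ for all $B$ and $b$ as in (F1).
\end{enumerate}

For a central idempotent $e$ of $kG$, let $l(G,e)$ be the number of simple $kGe$-modules, and set
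\[\delta(G,e)=l(G,e)-l(\n_G(P),\Br_P(e)),\qquad \delta(G)=\delta(G,1).\]
This is additive on orthogonal idempotents. By (F1), $\delta(G,e_B)=l(B)-l(b)$ if $B$ has maximal defect, and $\delta(G,e_B)=l(B)>0$ otherwise. We begin with a form of the Fong--Reynolds reduction.

\begin{lem}\label{lem:FR}
Let $P\leq T\leq G$, and let $e\neq0$ be a central idempotent of $kT$ with $e\cdot{}^ge=0$ for all $g\in G\setminus T$. If $f$ is the sum of the $G$-conjugates of $e$, then $\delta(G,f)=\delta(T,e)$.
\end{lem}

\begin{proof}
The algebra $kGf$ is a full matrix algebra over $e\,kG\,e=kTe$, so $l(G,f)=l(T,e)$. By Sylow's theorem in $T$, the conjugate ${}^ge$ is fixed by $P$ only when $g\in\n_G(P)T$. The other conjugates fall into non-trivial $P$-orbits, whose sums are killed by $\Br_P$. Hence $\Br_P(f)$ is the sum of the orthogonal idempotents ${}^g\Br_P(e)$, for $g\in\n_G(P)/\n_T(P)$. Now apply the first argument to $\n_T(P)\leq\n_G(P)$.
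\end{proof}

Next we recall what is needed about character triples; see \cite[Section 3]{MRR26}. Let $X\unlhd A=XA'$ with $\ce_A(X)\leq A'\leq A$, and put $M=X\cap A'$. Let $U\in\IBr(M)$ and $V\in\IBr(X)$ have the same stabiliser in $A'$. A projective representation $\cP$ of the stabiliser $A_V$ on $V$ is \emph{associated} with $V$ if it extends the action of $X$ and satisfies $\cP(xa)=\cP(x)\cP(a)$ and $\cP(ax)=\cP(a)\cP(x)$ for $x\in X$, $a\in A_V$. The relation
\[(A_V,X,V)\succeq_c(A'_U,M,U)\]
says that there are $\cP$ and $\cP'$, associated with $V$ and $U$, which have the same factor set on $A'_U$ and give the same scalar on each element of $\ce_A(X)$. If the stronger relation $\succeq_b$ holds, they can be chosen so that, in addition,
\begin{equation}\label{eq:scalar}
\cP(\Cl_X(g)^+)\ \text{ and }\ \cP'((\Cl_X(g)\cap A')^+)\ \text{ are the same scalar, for each } g\in A'_U.
\end{equation}
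We use nothing else about these relations.

\begin{cond}\label{cond}
Let $C$ be a block of $X$ whose defect group $R$ is a Sylow $p$-subgroup. Whenever $X\unlhd A$, there are an $\n_A(R)$-invariant subgroup $M$ with $\n_X(R)\leq M\leq X$, proper unless $R\unlhd X$, and an $\n_A(R)_C$-equivariant injection $\Omega:\IBr(C_M)\to\IBr(C)$, such that
\[(A_V,X,V)\succeq_b(M\n_A(R)_U,M,U)\]
for all $U\in\IBr(C_M)$ and $V=\Omega(U)$.
\end{cond}

We now translate such injections into bimodules.

\begin{defi}\label{def}
Let $N\unlhd G=NH$ with $H\leq G$, and put $M=N\cap H$. Let $\cS\subseteq\IBr(M)$ be $H$-stable and let $\Omega:\cS\to\IBr(N)$ be an $H$-equivariant injection. Form the $(kN,kM)$-bimodule
\[Y=Y(\Omega)=\bigoplus_{U\in\cS}\Hom_k(U,\Omega(U)).\]
A linear action $\star$ of $H$ on $Y$ is \emph{compatible} if
\begin{equation}\label{eq:comp}
h\star(xym)={}^hx\,(h\star y)\,{}^hm\qquad\text{and}\qquad m\star y=mym^{-1}
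\end{equation}
for all $h\in H$, $x\in N$, $m\in M$ and $y\in Y$. For $g\in H$ put $z_g=\Cl_N(g)^+g^{-1}\in kN$. The action is \emph{balanced at $g$} if
\begin{equation}\label{eq:bal}
z_g\,(g\star y)=y\,\pr_M(z_g)\qquad\text{for all }y\in Y.
\end{equation}
\end{defi}

\begin{lem}\label{lem:transfer}
If $Y$ has a compatible action of $H$, then $W\mapsto Y\otimes_{kM}W$ defines an injection
\[F:\IBr(H\mid\cS)\to\IBr(G\mid\Omega(\cS)).\]
If the action is balanced at $g$, then $\Cl_N(g)^+(y\otimes w)=y\otimes\pr_H(\Cl_N(g)^+)w$ in $F(W)$.
\end{lem}

\begin{proof}
Let $N$ act on the factor $Y$, and let $h(y\otimes w)=(h\star y)\otimes hw$ for $h\in H$. By the first identity in \eqref{eq:comp}, this is a well-defined action of $N\rtimes H$. By the second, the two actions of $M$ agree, so $F(W)$ is a $kG$-module.

We have $Y\otimes_{kM}U\cong\Omega(U)$ for $U\in\cS$, and $\Omega$ is injective. So $Y\otimes_{kM}-$ is an equivalence from direct sums of members of $\cS$ to direct sums of members of $\Omega(\cS)$. By Clifford's theorem, $W$ is such a sum. Thus each $kN$-submodule of $F(W)$ is $Y\otimes W_0$ for a unique $kM$-submodule $W_0$ of $W$. As $h(Y\otimes W_0)=Y\otimes hW_0$, the module $F(W)$ is simple. Similarly, a $kG$-isomorphism $F(W)\to F(W')$ is $1\otimes\phi$ for a unique $kM$-isomorphism $\phi$. Uniqueness gives $h\phi h^{-1}=\phi$ for $h\in H$, so $W\cong W'$. Finally, \eqref{eq:bal} gives
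\[z_gg\,(y\otimes w)=y\pr_M(z_g)\otimes gw=y\otimes\pr_H(z_gg)w.\qedhere\]
\end{proof}

\begin{lem}\label{lem:triples}
Let $X\unlhd A=XA'$ with $\ce_A(X)\leq A'$, and put $M=X\cap A'$. Let $\cS\subseteq\IBr(M)$ be $A'$-stable, and let $\Omega:\cS\to\IBr(X)$ be an $A'$-equivariant injection such that $(A_V,X,V)\succeq_c(A'_U,M,U)$ whenever $V=\Omega(U)$. Then $Y(\Omega)$ has a compatible action of $A'$ in which $\ce_A(X)$ acts trivially. If the relations hold with $\succeq_b$, the action can be taken to be balanced at every $g\in A'$.
\end{lem}

\begin{proof}
We may assume that $\cS$ is the orbit of a single module $U$. Put $V=\Omega(U)$. Since the factor sets agree,
\[h\star y=\cP(h)\,y\,\cP'(h)^{-1}\]
is a linear action of $A'_U$ on $\Hom_k(U,V)$. It satisfies \eqref{eq:comp} and is trivial on $\ce_A(X)$. Induce it to $A'$, and make each summand a bimodule by the rule
\begin{equation}\label{eq:transport}
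x\,(h\otimes y)\,m=h\otimes(h^{-1}xh)\,y\,(h^{-1}mh).
\end{equation}
The summand indexed by $h$ is then $\Hom_k({}^hU,{}^hV)$, and ${}^hV=\Omega({}^hU)$. This gives the required action on $Y(\Omega)$.

Now assume \eqref{eq:scalar}. By conjugation, it suffices to check \eqref{eq:bal} for all $g\in A'$ and $y\in\Hom_k(U,V)$. If $g$ fixes $U$, then $\cP(z_g)\cP(g)$ and $\cP'(\pr_M(z_g))\cP'(g)$ are the same scalar $\xi$, and both sides of \eqref{eq:bal} equal $\xi y\cP'(g)^{-1}$. Suppose that $g$ moves $U$, and hence also ${}^gV$. We have $xz_g=z_g\,{}^gx$ for $x\in X$, and so $m\pr_M(z_g)=\pr_M(z_g)\,{}^gm$ for $m\in M$. By Schur's lemma, $z_g$ annihilates ${}^gV$ and $\pr_M(z_g)$ annihilates $U$. Both sides of \eqref{eq:bal} are then zero.
\end{proof}

The last lemma passes from one component to the product of its conjugates. Let $X=X_1$ be a component of $G$ of order divisible by $p$, whose centre $Z$ is a $p'$-subgroup of $\z(G)$. Let $X_1,\dots,X_n$ be its conjugates, and set
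\[N=X_1\cdots X_n,\qquad Q=P\cap N,\qquad Q_i=P\cap X_i,\qquad A=\n_G(X).\]
Then $G=N\n_G(Q)$, so $\n_G(Q)$ permutes the $X_i$ transitively. Suppose that $M_1$ is $\n_A(Q_1)$-invariant, with $\n_X(Q_1)\leq M_1<X$. It has a unique $\n_G(Q)$-conjugate $M_i$ in each $X_i$. Set
\[M=M_1\cdots M_n,\qquad H=M\n_G(Q),\qquad A'=M_1\n_A(Q_1).\]
Since $Z\leq M_i$, a product $x_1\cdots x_n$ with $x_i\in X_i$ lies in $M$ if and only if each $x_i$ lies in $M_i$. In particular $\n_N(Q)\leq M<N$. Therefore $H\cap N=M$ and $\n_G(P)\leq H<G$. Also $H\cap A\leq A'$, because $M_i\leq\ce_G(X)$ for $i\neq1$.

Let $\Omega_1:\cS_1\to\IBr(X)$ be an $A'$-equivariant injection, where $\cS_1\subseteq\IBr(M_1)$. Suppose that $Z$ acts by one linear character $\nu$ on all members of $\cS_1$ and of $\Omega_1(\cS_1)$. Conjugation by $\n_G(Q)$ gives maps $\Omega_i:\cS_i\to\IBr(X_i)$. The groups $N$ and $M$ are the quotients of $\prod X_i$ and $\prod M_i$ by $\{(u_i)\in Z^n:u_1\cdots u_n=1\}$, and this subgroup acts trivially on the tensor products below. So
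\[\Omega(U_1\otimes\cdots\otimes U_n)=\Omega_1(U_1)\otimes\cdots\otimes\Omega_n(U_n),\qquad U_i\in\cS_i,\]
defines an $H$-equivariant injection from a subset $\cS$ of $\IBr(M)$ to $\IBr(N)$.

\begin{lem}\label{lem:product}
In this situation, suppose that $Y_1=Y(\Omega_1)$ has a compatible action of $A'$ in which $\ce_G(X)$ acts trivially. Then $Y(\Omega)$ has a compatible action of $H$. If the first action is balanced at every element of $A'$, then the second is balanced at every element of $\ce_G(Q)$.
\end{lem}

\begin{proof}
Induce $Y_1$ from $H\cap A$ to $H$. With the rule \eqref{eq:transport}, the result is $Y_1\oplus\cdots\oplus Y_n$, where $Y_i=Y(\Omega_i)$. Each $h\in H$ maps $Y_i$ to $Y_j$ when ${}^hX_i=X_j$. The tensor products of these maps define an action of $H$ on $Y_1\otimes\cdots\otimes Y_n=Y(\Omega)$, which satisfies the first identity in \eqref{eq:comp}. An element of $M_j$ acts on $Y_j$ by conjugation, and trivially on $Y_i$ for $i\neq j$, since it centralises $X_i$. This gives the second identity.

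Let $g\in\ce_G(Q)$. As $Q_i\leq X_i\cap{}^gX_i$ and $Q_i\not\leq Z$, the element $g$ normalises each $X_i$. Put $z_{g,i}=\Cl_{X_i}(g)^+g^{-1}\in kX_i$. By hypothesis and conjugation, $z_{g,i}(g\star y_i)=y_i\pr_{M_i}(z_{g,i})$ for $y_i\in Y_i$. Tensoring these identities, we find that $z'=z_{g,1}\cdots z_{g,n}$ satisfies
\[z'(g\star y)=y\prod_i\pr_{M_i}(z_{g,i})=y\pr_M(z')\qquad\text{for }y\in Y(\Omega).\]
It remains to see that $z'$ is a non-zero multiple of $z_g$. The map
\[\prod_iX_i/\ce_{X_i}(g)\longrightarrow\Cl_N(g),\qquad(x_i)\longmapsto{}^{x_1\cdots x_n}g=\Big(\prod_ix_igx_i^{-1}g^{-1}\Big)g\]
is a map of transitive $\prod X_i$-sets. So its fibres have a common size $d$, and $z'=dz_g$. Since $Q_i\leq\ce_{X_i}(g)$, the domain has size prime to $p$. Hence $d\neq0$ in $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Choose a counterexample $(G,B)$ with $|G:\z(G)|$ minimal, and then with $|G|$ minimal. Clearly $G$ is not abelian. The hypothesis passes to groups involved in $G$ and to their central extensions. In particular, the theorem holds for proper subgroups and proper quotients of $G$.

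\emph{Step 1: $\oo_p(G)=1$.} Use bars for images modulo $\oo_p(G)$, which acts trivially on the simple modules of $G$ and of $\n_G(P)$. The set $\IBr(b)$ is the union of the sets $\IBr(\bar b)$ for certain blocks $\bar b$ of $\n_{\bar G}(\bar P)$. The induced blocks $\bar b^{\bar G}$ are distinct. Their simple modules belong to $B$, because $\pr_{\n_G(P)}$ commutes with the quotient map. If $\oo_p(G)\neq1$, then $l(B)\geq\sum l(\bar b^{\bar G})\geq\sum l(\bar b)=l(b)$, a contradiction.

\emph{Step 2: $B$ covers only one block of each normal subgroup.} Otherwise $B$ covers a block $C$ with stabiliser $T<G$. By the Fong--Reynolds theorem \cite[Theorem 9.14]{Nav98}, $e=e_Be_C$ is the idempotent of a block of $T$ which shares a defect group with $B$, and $e_B$ is the sum of the conjugates of $e$. Replacing $C$ by a conjugate, we may assume that $P\leq T$. Lemma \ref{lem:FR} gives $\delta(G,e_B)=\delta(T,e)\geq0$, a contradiction.

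\emph{Step 3: $\oo_{p'}(G)=\z(G)$.} Otherwise $K=\oo_{p'}(G)>\z(G)$, by Step 1. By Step 2, $B$ lies over a $G$-invariant $\theta\in\Irr(K)$, with idempotent $e_\theta\in kK$. A projective representation associated with $\theta$ gives the usual isomorphism of $G/K$-graded algebras
\[kGe_\theta\cong\mathrm{Mat}_{\theta(1)}(k)\otimes k\hat G\epsilon.\]
Here $\hat G$ is a central extension of $G/K$ by a $p'$-group, and $\epsilon$ is the idempotent of a linear character of that $p'$-group. Let $L=K\n_G(P)$. The preimage $\hat L$ of $L/K$ is a Sylow normaliser in $\hat G$. Being graded, the isomorphism maps $kLe_\theta$ onto $\mathrm{Mat}_{\theta(1)}(k)\otimes k\hat L\epsilon$, and turns $\pr_L$ into $\pr_{\hat L}$. Now $\lambda_{B_L}(e_\theta)=\lambda_B(e_\theta)=1$, so $B_L$ corresponds to a block $\hat b$ of $\hat L$, and then $B$ corresponds to $\hat b^{\hat G}$. Since $|\hat G:\z(\hat G)|\leq|G:K|<|G:\z(G)|$ and $L$ is $p$-solvable, minimality and (F4) give the contradiction
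\[l(B)=l(\hat b^{\hat G})\geq l(\hat b)=l(B_L)\geq l(b).\]

\emph{Step 4: conclusion.} The Fitting subgroup of $G$ is now the $p'$-group $\z(G)$. So $G$ has a component $X$, its centre $Z$ lies in $\z(G)$, and $p$ divides $|X|$ by Step 3. We adopt the notation introduced before Lemma \ref{lem:product}. The unique block $C$ of $N$ covered by $B$ has maximal defect, by (F3). Thus $e_C=e_{C_1}\cdots e_{C_n}$, where the $C_i$ are blocks of the $X_i$ of maximal defect, permuted by $G$. In particular $C_1$ is $A$-invariant.

Apply Condition \ref{cond} to $C_1$ and $X\unlhd A$. We obtain $M_1<X$ and $\Omega_1:\cS_1\to\IBr(C_1)$, where $\cS_i=\IBr(c_i)$ and $c_i=(C_i)_{M_i}$. The group $Z$ acts by the same character on $c_1$ and on $C_1=c_1^X$. Lemmas \ref{lem:triples}, \ref{lem:product} and \ref{lem:transfer} now give a subgroup $H$ with $\n_G(P)\leq H<G$ and an injection $F:\IBr(H\mid\cS)\to\IBr(G\mid\Omega(\cS))$. We show that $F$ maps $\IBr(B_H)$ into $\IBr(B)$.

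First, $f=e_{c_1}\cdots e_{c_n}$ is central in $kH$. By (F1), $\Br_{Q_i}(e_{c_i})=\Br_{Q_i}(e_{C_i})$. So $\Br_Q(f)=\Br_Q(e_C)$, and hence $\Br_P(f)=\Br_P(e_C)$. It follows that $\lambda_{B_H}(f)=\lambda_B(e_C)=1$, so $\IBr(B_H)\subseteq\IBr(H\mid\cS)$.

Let $W\in\IBr(B_H)$, let $B'$ be the block of $F(W)$, and let $\cK$ be a class of $G$. Both $B$ and $B'$ cover $C$, so by (F3) each has a defect group containing $Q$. If $\cK$ is disjoint from $\ce_G(Q)$, then $\lambda_{B'}(\cK^+)=0=\lambda_B(\cK^+)$ by (F2). Otherwise, as $G=N\n_G(Q)$, the class $\cK$ is a disjoint union of sets $\Cl_N(g)$ with $g\in\ce_G(Q)$. The action is balanced at these elements, so Lemma \ref{lem:transfer} gives
\[\lambda_{B'}(\cK^+)=\lambda_{B_H}(\pr_H(\cK^+))=\lambda_B(\cK^+).\]
Therefore $B'=B$. Since $H<G$, we conclude that $l(B)\geq l(B_H)\geq l(b)$, the final contradiction.
\end{proof}

\section{Simple groups for Theorems \ref{A} and \ref{B}}\label{sec:simple}

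The results in this section depend on the classification of finite simple groups. We start by quoting the description of Sylow $2$-normalisers.

\begin{thm}[Kondrat'ev \cite{Kon05}]\label{thm:Kon}
Let $R$ be a Sylow $2$-subgroup of a non-abelian simple group $S$, and let $L=\n_S(R)$. Then $L=R$, or one of the following holds.
\begin{enumerate}[\rm(a)]
\item $S$ is a linear or unitary group, or has type $\mathsf E_6$ or ${}^2\mathsf E_6$, in odd characteristic, and $R$ is a direct factor of $L$.
\item $S$ is of Lie type in characteristic $2$, and $L$ is a Borel subgroup.
\item $S=\mathrm{PSp}_{2m}(q)$ with $m\geq1$ and $q\equiv\pm3\pmod 8$, and $|L:R|=3^t$, where $m$ is a sum of $t$ distinct powers of $2$.
\item $S$ is $J_1$ or ${}^2\mathsf G_2(q)$ with $q\geq27$, and $L/R$ is non-abelian of order $21$.
\item $S$ is $J_2$, $J_3$, $Suz$ or $HN$, and $|L:R|=3$.
\end{enumerate}
\end{thm}

The next statement is a consequence of known results, and is all that Theorem \ref{A} requires.

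\begin{pro}\label{pro:simple}
A non-abelian simple group $S$ of order divisible by $p$ has a $p$-block of non-maximal defect or a self-normalising Sylow $p$-subgroup.
\end{pro}

\begin{proof}
By \cite[Corollary 2]{GO96}, which builds on \cite{Mic86,Wil88}, $S$ has a block of defect zero except possibly in two cases.

In the first, $p=2$ and $S$ is $\mathsf A_n$ with $n\geq7$, or one of $M_{12}$, $M_{22}$, $M_{24}$, $J_2$, $HS$, $Suz$, $Ru$, $Co_1$, $Co_3$ and the Baby Monster. By Theorem \ref{thm:Kon}, the Sylow $2$-subgroups are self-normalising unless $S$ is $J_2$ or $Suz$. These two groups have blocks of defect $2$ and $3$ respectively \cite{Lan78}, which is not maximal.

In the second, $p=3$ and $S$ is $Suz$, $Co_3$ or $\mathsf A_n$. The two sporadic groups have Sylow $3$-subgroups of order $3^7$ and blocks of defect one \cite{Atlas}. For $\mathsf A_n$ we use the same cores as \cite[Proposition 3.1]{FMR25}. One of the $3$-cores $(3,1)$, $(3,1,1)$, $(4,2)$ labels a block of $\mathsf S_n$, of weight $w<\lfloor n/3\rfloor$. The Sylow $3$-subgroups of $\mathsf S_{3w}$ are defect groups of this block \cite[Chapter 6]{JK81}. By (F3), it covers a block of $\mathsf A_n$ of non-maximal defect.
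\end{proof}

For Theorem \ref{B} we need the conjecture itself for simple groups, which can be checked directly.

\begin{pro}\label{pro:two}
Let $p=2$, and let $S$, $R$ and $L$ be as in Theorem \ref{thm:Kon}. Then $l(S)>l(L)$.
\end{pro}

\begin{proof}
Suppose that $L=R\times E$, possibly with $E=1$. By Burnside's fusion lemma, distinct classes of $E$ lie in distinct classes of $S$. By \cite[Theorem 2.13]{Isa08}, some non-trivial element of $S$ of odd order is inverted by an involution. Its centraliser has even index, so it is not conjugate into $E$. Hence $l(S)>l(E)=l(L)$.

In case (b), the fixed space $V^R$ is a line for every $V\in\IBr(S)$, by the theorem of Curtis and Richen \cite[Chapter 6]{CE04}. The map $V\mapsto V^R$ is onto $\IBr(L)$, because a simple quotient of $\mathrm{Ind}_L^S\,U$ is mapped to $U$. It is not injective, as the trivial and Steinberg modules have the same image.

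In case (c), write $m=m_1+\dots+m_t$ with the $m_i$ distinct. The groups $S$ and $\mathrm{Sp}_{2m}(q)$ have the same number of classes of odd order. For $I\subseteq\{1,\dots,t\}$, consider the Jordan type with one block of size $2m_i$ for each $i\in I$, and all other blocks of size $1$. It has $|I|$ distinct even parts, so it accounts for $2^{|I|}$ unipotent classes of $\mathrm{Sp}_{2m}(q)$ \cite{Wal63}. This gives $3^t$ classes of odd order. Since $|S|$ has an odd prime divisor not dividing $q$, we obtain $l(S)>3^t\geq l(L)$.

In the last two cases it is enough that $|S|$ have at least $l(L)$ odd prime divisors. In case (e), $l(L)=3$ and there are at least three. In case (d), $l(L)=5$. The order of $J_1$ is divisible by $3$, $5$, $7$, $11$ and $19$. The order of ${}^2\mathsf G_2(q)$ is divisible by the five pairwise coprime odd numbers $3$, $(q-1)/2$, $(q+1)/4$ and $q+1\pm\sqrt{3q}$, all greater than $1$.
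\end{proof}

\section{Normality of Sylow subgroups}\label{sec:normal}

One direction of Conjecture \ref{conj} is trivial, so a counterexample is a group $G$ with $\delta(G)=0$ in which $P$ is not normal. The following lemma serves for both Theorem \ref{D} and Theorem \ref{B}.

\begin{lem}\label{lem:min}
Let $G$ be a counterexample to Conjecture \ref{conj}, none of whose proper quotients is a counterexample, and let $K=\oo_{p'}(G)$. Suppose that $\delta(G,e)\geq0$ whenever $e$ is the sum of a $G$-orbit of the idempotents $e_\theta\in kK$, $\theta\in\Irr(K)$. Then $\oo_p(G)=K=1$.
\end{lem}

\begin{proof}
Since $\delta(G/\oo_p(G))=\delta(G)$, we have $\oo_p(G)=1$. Suppose that $K\neq1$. The numbers $\delta(G,e)$ in the statement add up to $\delta(G)=0$, so they all vanish. For the trivial character, $e=|K|^{-1}K^+$ and $\Br_P(e)=|\ce_K(P)|^{-1}\ce_K(P)^+$. Since $\n_G(P)/\ce_K(P)\cong\n_{G/K}(PK/K)$, we get $\delta(G/K)=\delta(G,e)=0$. Hence $KP\unlhd G$.

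For each orbit sum $e$ we have $l(G,e)>0$, so $\Br_P(e)\neq0$. Thus $P$ fixes some $e_\theta$ in each orbit. As $KP\unlhd G$, it fixes them all. The $e_\theta$ span $\z(kK)$, so $P$ stabilises every class of $K$. These classes have size prime to $p$, so each of them meets $\ce_K(P)$. No proper subgroup meets every class, so $P$ centralises $K$. Then $P$ is characteristic in $KP$ and normal in $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
Let $G$ be a counterexample of least order. By hypothesis, $\delta(G,e)\geq0$ for every central idempotent $e$. By Lemma \ref{lem:min}, a minimal normal subgroup $N$ of $G$ is a direct power of a non-abelian simple group $S$ of order divisible by $p$.

A block $B$ of non-maximal defect would give $\delta(G)\geq\delta(G,e_B)>0$. So all blocks of $G$ have maximal defect. By (F3), the same is true of $N$ and of $S$. Proposition \ref{pro:simple} now shows that $Q=P\cap N$ is self-normalising in $N$, so $\n_G(Q)/Q\cong G/N$ by the Frattini argument. Applying the hypothesis to $\n_G(Q)$, we get
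\[l(\n_G(P))\leq l(\n_G(Q))=l(G/N)<l(G),\]
where the last inequality holds because $N$ is not a $p$-group. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Theorem \ref{C} applies to every group involved in $G$, so the hypothesis of Theorem \ref{D} is satisfied.
\end{proof}

\section{The prime $2$ and the proof of Theorem \ref{B}}\label{sec:two}

Let $p=2$. We use the block-free results of Malle, Navarro and Tiep in the following form. Part (i) is their Sylow-AWC condition, which they verify for all simple groups at this prime. We state it only for characters that are trivial on the centre of the covering group; see \cite[Section 3]{Fen26} for its formulation with $\succeq_c$. Part (ii) is the resulting case of \cite[Theorem 2]{MNT23}.

\begin{thm}[\cite{MNT23}]\label{thm:MNT}
Let $p=2$.
\begin{enumerate}[\rm(i)]
\item Let $S$ be a non-abelian simple group with Sylow $2$-subgroup $R$, and let $\Gamma=\Aut(S)$. There are an $\n_\Gamma(R)$-invariant subgroup $M_1$ with $\n_S(R)\leq M_1<S$ and an $\n_\Gamma(R)$-equivariant injection $\Omega_1:\IBr(M_1)\to\IBr(S)$, such that $(\Gamma_V,S,V)\succeq_c(M_1\n_\Gamma(R)_U,M_1,U)$ whenever $V=\Omega_1(U)$.
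\item If $K\unlhd G$ has odd order and $\theta\in\Irr(K)$ is $G$-invariant, then $l(G,e_\theta)\geq l(K\n_G(P),e_\theta)$. In particular, $\delta(G)\geq0$ for every finite group $G$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{B}]
Let $G$ be a counterexample of least order, and let $K=\oo_{2'}(G)$. We first check that $\delta(G,e)\geq0$ for each $e$ as in Lemma \ref{lem:min}. This is clear if $\Br_P(e)=0$. Otherwise the orbit contains some $e_\theta$ whose stabiliser $T$ contains $P$. Lemma \ref{lem:FR}, Theorem \ref{thm:MNT}(ii) and (F4) then give
\[\delta(G,e)=\delta(T,e_\theta)\geq\delta(K\n_T(P),e_\theta)\geq0.\]
Hence $\oo_2(G)=K=1$, and $G$ has a simple component $X=S$. We use the notation introduced before Lemma \ref{lem:product}, with $M_1$ and $\Omega_1$ given by Theorem \ref{thm:MNT}(i) for $R=Q_1$. Thus $\cS=\IBr(M)$.

By Lemma \ref{lem:triples}, $Y(\Omega_1)$ has a compatible action of $M_1\n_\Gamma(R)$. Pull it back along the conjugation map $A'\to\Gamma$, so that $\ce_G(X)$ acts trivially. Lemmas \ref{lem:product} and \ref{lem:transfer} give a subgroup $H$ with $\n_G(P)\leq H<G$ and an injection
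\[F:\IBr(H)\to\IBr(G\mid\Omega(\cS)).\]
With Theorem \ref{thm:MNT}(ii), this yields $l(\n_G(P))\leq l(H)\leq l(G)$, so both inequalities are equalities. By minimality $P\unlhd H$. Then $R=P\cap M_1$ is normal in $M_1$, that is, $M_1=\n_S(R)$. By Proposition \ref{pro:two}, $\Omega_1$ is not surjective. So $\Omega(\cS)$ is a proper $G$-stable subset of $\IBr(N)$, and some simple $kG$-module does not lie over it. Therefore $l(H)<l(G)$, a contradiction.
\end{proof}

\begin{thebibliography}{MNT23}

\bibitem[Alp87]{Alp87} J. L. Alperin, Weights for finite groups, \emph{Proc. Sympos. Pure Math.} 47, Part 1 (1987), 369--379.

\bibitem[Atlas]{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.

\bibitem[Bar97]{Bar97} L. Barker, On $p$-soluble groups and the number of simple modules associated with a given Brauer pair, \emph{Quart. J. Math. Oxford} 48 (1997), 133--160.

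\bibitem[CE04]{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, Cambridge University Press, 2004.

\bibitem[Fen26]{Fen26} Z. Feng, On the number of $\ell$-regular conjugacy classes, arXiv:2609.32438.

\bibitem[FMR25]{FMR25} Z. Feng, J. M. Mart\'inez and D. Rossi, Alperin's bound and normal Sylow subgroups, arXiv:2502.12841.

\bibitem[GO96]{GO96} A. Granville and K. Ono, Defect zero $p$-blocks for finite simple groups, \emph{Trans. Amer. Math. Soc.} 348 (1996), 331--347.

\bibitem[Isa08]{Isa08} I. M. Isaacs, \emph{Finite Group Theory}, American Mathematical Society, 2008.

\bibitem[IN95]{IN95} I. M. Isaacs and G. Navarro, Weights and vertices for characters of $\pi$-separable groups, \emph{J. Algebra} 177 (1995), 339--366.

\bibitem[JK81]{JK81} G. James and A. Kerber, \emph{The Representation Theory of the Symmetric Group}, Addison-Wesley, 1981.

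\bibitem[Kon05]{Kon05} A. S. Kondrat'ev, Normalizers of the Sylow $2$-subgroups in finite simple groups, \emph{Math. Notes} 78 (2005), 338--346.

\bibitem[Lan78]{Lan78} P. Landrock, The non-principal $2$-blocks of sporadic simple groups, \emph{Comm. Algebra} 6 (1978), 1865--1891.

\bibitem[MNT23]{MNT23} G. Malle, G. Navarro and P. H. Tiep, On Alperin's lower bound for the number of Brauer characters, \emph{Transform. Groups} 28 (2023), 1205--1220.

\bibitem[Mar96]{Mar96} A. Marcus, On equivalences between blocks of group algebras: reduction to the simple components, \emph{J. Algebra} 184 (1996), 372--396.

\bibitem[MM21]{MM21} A. Marcus and V.-A. Minu\c{t}\u{a}, Character triples and equivalences over a group graded $G$-algebra, \emph{J. Algebra} 565 (2021), 98--127.

\bibitem[MRR26]{MRR26} J. M. Mart\'inez, N. Rizo and D. Rossi, The Alperin weight conjecture and the Glauberman correspondence via character triples, \emph{Algebra Number Theory} 20 (2026), no.~2; arXiv:2311.05536.

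\bibitem[Mic86]{Mic86} G. O. Michler, A finite simple group of Lie type has $p$-blocks with different defects, $p\neq2$, \emph{J. Algebra} 104 (1986), 220--230.

\bibitem[Nav98]{Nav98} G. Navarro, \emph{Characters and Blocks of Finite Groups}, Cambridge University Press, 1998.

\bibitem[NT11]{NT11} G. Navarro and P. H. Tiep, A reduction theorem for the Alperin weight conjecture, \emph{Invent. Math.} 184 (2011), 529--565.

\bibitem[OAI26]{OAI26} OpenAI, The blockwise Alperin weight conjecture, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[Sp\"a13]{Spa13} B. Sp\"ath, A reduction theorem for the blockwise Alperin weight conjecture, \emph{J. Group Theory} 16 (2013), 159--220.

\bibitem[Wal63]{Wal63} G. E. Wall, On the conjugacy classes in the unitary, symplectic and orthogonal groups, \emph{J. Austral. Math. Soc.} 3 (1963), 1--62.

\bibitem[Wil88]{Wil88} W. Willems, Blocks of defect zero in finite simple groups of Lie type, \emph{J. Algebra} 113 (1988), 511--522.

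\end{thebibliography}

\end{document}
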